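\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remnonum}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title{Quantum Reidemeister torsion by a single conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Charette's theorem, which computes the quantum Reidemeister torsion of a monotone Lagrangian when the first page of Oh's spectral sequence is acyclic. One explicit unipotent map identifies the pearl complex with the direct sum of that page and of two-term complexes, and the torsion is read off from this sum. The same map shows that torsion is independent of the pearl data for every narrow Lagrangian.
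\end{abstract}

\maketitle

\section{Introduction and results}

The pearl complex of Biran and Cornea \cite{BC09, BC12} deforms the Morse complex of a monotone Lagrangian $L \subset (M,\omega)$ by counts of holomorphic discs. It depends on a generic triple $\D=(f,\rho,J)$, and it can be twisted by a representation $\varphi\colon H_2(M,L;\Z)\to\F^\times$, where $\F$ is a field. If the twisted complex is acyclic, $L$ is called $\varphi$-narrow. Homology then says nothing more, but the complex still has a torsion with respect to the critical points of $f$. This is the \emph{quantum Reidemeister torsion} $\tau((L,\varphi),\D)\in\F^\times/\pm1$, introduced by Charette \cite{Cha15}.

The main theorem of \cite{Cha15} computes this torsion when $L$ is \emph{$E^{1,\varphi}$-narrow}, that is, when the first page of Oh's spectral sequence \cite{Oh96} is already acyclic. The purpose of this note is to prove it in a simpler way.

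\subsection{Main results}
All Lagrangians below are closed, connected and monotone, and carry a fixed orientation and spin structure. The manifold $M$ is closed or convex at infinity. We write $\tor(L)=\tor_{\ev}(L)\oplus\tor_{\odd}(L)$ for the torsion subgroup of $H_*(L;\Z)$, split by parity, and $h$ for a homogeneous basis of $H_*(L;\Z)/\tor(L)$.

\begin{mainthm}[Charette]\label{thm:main}
Suppose that $\chr\F\nmid|\tor(L)|$ and that $L$ is $E^{1,\varphi}$-narrow. Then $\tau((L,\varphi),\D)$ does not depend on the generic triple $\D$, and
\begin{equation}\label{eq:main}
\tau((L,\varphi),\D)=\frac{|\tor_{\ev}(L)|}{|\tor_{\odd}(L)|}\,\tau(E^{1,\varphi},h)
=\tau(E^{0,\varphi},\Crit f,h)\,\tau(E^{1,\varphi},h).
\end{equation}
Furthermore, $\tau(E^{1,\varphi},h)$ is a rational function of the genus zero open Gromov--Witten invariants of $L$, weighted by $\varphi$.
\end{mainthm}

Here is the idea. Over $\F$, the Morse complex is the sum of its homology and of two-term complexes. Put the differential of $E^{1,\varphi}$ on the homology summand. This produces a differential $\delta$ whose torsion is visibly the right side of (\ref{eq:main}), and which has a contraction $s$. If $d$ is the pearl differential, then
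\[
g=ds+s\delta=1+(d-\delta)s
\]
satisfies $dg=g\delta$ by the first expression, and is unipotent by the second. So $d$ and $\delta$ are conjugate and have the same torsion.

The proof ends in \S\ref{sec:proof}. In \S\ref{sec:more} we add two complements, on which it does not rely. The first answers the question of general invariance, left open in \cite{Cha15}.

\begin{mainthm}\label{thm:inv}
Let $\F$ be any field and let $L$ be $\varphi$-narrow. Then $\tau((L,\varphi),\D)$ does not depend on $\D$.
\end{mainthm}

The second, Theorem \ref{thm:mono}, shows that the rational function in Theorem \ref{thm:main} is a constant times a power of one weighted disc count. It contains Charette's formula for $S^{2k+1}\times V$.

\subsection{Relation to earlier work}
The proof in \cite[\S5]{Cha15}, inspired by Abouzaid--Kragh \cite[Lemma 2.1]{AK16}, evaluates the torsion of $d$ directly. It writes $d$ in block form, finds independent pearl boundaries, proves by a dimension count that they span, builds a section of $d$, and computes the resulting determinants. We keep its first step, the choice of a basis adapted to the Morse complex. The map $g$ replaces all the others: we never determine the kernel or the image of $d$, and the conclusion is an isomorphism of complexes.

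Another possible route is the general compatibility of torsion with the spectral sequence of a filtered complex; see Freed \cite{Fr92}, Arias Abad--Sch\"atz \cite{AS14}, and the short page-by-page proof of Mickler \cite[\S2.1]{Mi26}. Since $d$ has components that lower the Morse index and components that raise it, one would first have to find another filtration and identify its based pages. We use neither that result nor any spectral sequence argument.

The algebraic device itself is not ours. The operator $1+(d-\delta)s$ is the one inverted in the homological perturbation lemma \cite{Cr04}. Conjugations of this kind appear in Coand\u{a} \cite{Co08} and Chuang--Lazarev \cite{CL19}, and are applied to analytic torsion in \cite[\S3]{Mi26}. The point here is to regard $d$ as a perturbation of the contractible differential $\delta$, and not of the Morse differential. The perturbation lemma then shrinks to the two lines of Lemma \ref{lem:conj}.

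\section{The torsion of a periodic complex}\label{sec:torsion}

\subsection{Definitions}
A \emph{complex} is a finite-dimensional $\Z/2$-graded $\F$-vector space $C$ with an odd map $d$ such that $d^2=0$. All bases and lists consist of vectors of pure parity. For two bases $e,c$ we put
\[
[e/c]=\frac{\det(e_{\ev}/c_{\ev})}{\det(e_{\odd}/c_{\odd})}\in\F^\times/\pm1 .
\]
Let $c$ be a basis of $C$ and $h$ a basis of its homology. Choose cycles $\tilde h$ representing $h$, and a list $u$ such that $du$ is a basis of the image of $d$. The \emph{torsion} is
\[
\tau(C,d)=[u,du,\tilde h/c].
\]
It depends on $c$ and $h$, but not on $u$ or $\tilde h$. This is the definition of Milnor \cite{Mil66}, with the conventions of \cite[\S2]{Cha15}. Three facts are immediate from it. Torsion is multiplicative under direct sums. It is unchanged by a change of $c$ or $h$ that has determinant $\pm1$ in each parity. Finally, if $(u,du)$ is a basis of $C$, then $C$ is acyclic and $\tau(C,d)=[u,du/c]$.

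\subsection{Complexes defined over $\Z$}\label{sec:smith}
Let $(C_\Z,d_0)$ be a finitely generated free $\Z$-graded chain complex. Its cycles form a direct summand, since its boundaries form a free group. Applying the elementary divisor theorem to the inclusion of boundaries in cycles, we get a homogeneous $\Z$-basis $\{x_i,y_i,z_j\}$ with
\[
d_0x_i=m_iy_i\quad(m_i\geq1),\qquad d_0y_i=d_0z_j=0 .
\]
We call it a \emph{Smith basis}. The torsion subgroup of the homology is $\bigoplus_i(\Z/m_i)\,y_i$, and the $z_j$ represent a basis of the quotient. If no $m_i$ vanishes in $\F$, the $z_j$ also represent a basis of the homology over $\F$. Taking $u=(x_i)$ in the definition gives
\begin{equation}\label{eq:smith}
\tau(C_\Z\otimes\F,d_0)=\prod_i m_i^{(-1)^{|y_i|}}=\frac{|\tor_{\ev}|}{|\tor_{\odd}|},
\end{equation}
where $|\cdot|$ denotes the degree of a vector or the order of a group. Integral changes of basis have determinant $\pm1$, so (\ref{eq:smith}) holds for all homogeneous integral bases.

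\subsection{Changing the differential}
A \emph{contraction} of $\delta$ is an odd map $s$ with $\delta s+s\delta=1$.

\begin{lem}\label{lem:conj}
Let $d$ and $\delta$ be differentials on the same based space $C$, and let $s$ be a contraction of $\delta$. If $(d-\delta)s$ is nilpotent, then $d$ is conjugate to $\delta$ by an even unipotent map. In particular $d$ is acyclic and $\tau(C,d)=\tau(C,\delta)$.
\end{lem}

\begin{proof}
The even map $g=ds+s\delta=1+(d-\delta)s$ is unipotent, so it has determinant $1$ in each parity. Since $d^2=\delta^2=0$, we have $dg=ds\delta=g\delta$.
\end{proof}

\section{The pearl complex and its first page}\label{sec:pearl}

\subsection{Setting}
Let $n=\dim L$, let $\mu$ be the Maslov index and let $N\geq2$ be the minimal Maslov number, which is even because $L$ is oriented. In the triple $\D=(f,\rho,J)$, the pair $(f,\rho)$ is Morse--Smale on $L$ and $J$ is an $\omega$-compatible almost complex structure. The only symplectic input to Theorems \ref{thm:main} and \ref{thm:inv} is the construction of the pearl complex and of its comparison maps, in the following form. See \cite[\S3]{BC09}, and \cite[Appendix A]{BC12} for orientations.

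\begin{itemize}
\item[(P1)] For generic $\D$, the free $\Z[H_2(M,L)]$-module on $\Crit f$, graded by the Morse index, has a differential $d=d_0+d_1+d_2+\cdots$, where $d_l$ has degree $lN-1$. The map $d_0$ is the integral Morse differential, and $d_1=\sum_{\mu(A)=N}A\,d_A$ is a finite sum. The coefficient of $q$ in $d_Ap$ is the signed number $\#\mathcal P(p,q,A)$ of $J$-holomorphic discs of class $A$ with two boundary marked points, one on the unstable manifold of $p$ and one on the stable manifold of $q$.
\item[(P2)] For generic $\D$ and $\D'$, there is a chain map $\Phi=\Phi_0+\Phi_1+\cdots$ between their complexes, where $\Phi_l$ has degree $lN$. The map $\Phi_0$ is the integral Morse comparison map, which induces the canonical isomorphism of Morse homologies.
\end{itemize}

Applying $\varphi$ to the coefficients and reducing degrees modulo $2$, we obtain a complex $(C,d)$ over $\F$ with basis $\Crit f$. We keep the names $d_l$ and $\Phi_l$ for the induced maps. When $(C,d)$ is acyclic, $\tau((L,\varphi),\D)$ is by definition $\tau(C,d)$.

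\subsection{Open Gromov--Witten invariants}\label{sec:GW}
Sorting $d^2=0$ and $\Phi d=d'\Phi$ by degree gives
\[
d_0d_1+d_1d_0=0,\qquad d_1^2=-d_0d_2-d_2d_0,\qquad
\Phi_0d_1-d_1'\Phi_0=d_0'\Phi_1-\Phi_1d_0 .
\]
Take the coefficient of $A$ in the first and third identities. We see that $d_A$ induces an endomorphism $\partial_A$ of $H_*(L;\Z)/\tor(L)$, and that $\partial_A$ does not depend on $\D$. Its matrix entries
\[
GW^A_{0,2}(h_j,h_k^*)=\langle h_k^*,\partial_Ah_j\rangle\in\Z,
\]
where $h^*$ is the basis dual to $h$, are the \emph{genus zero open Gromov--Witten invariants} in Theorem~\ref{thm:main}. Indeed, represent $h_j$ by a Morse cycle $\sum a_pp$ and $h_k^*$ by a Morse cocycle $\sum b_qq^*$, that is, by a cycle of stable manifolds. The entry is then $\sum a_pb_q\,\#\mathcal P(p,q,A)$, which is the disc count of \cite[\S4]{Cha15}.

Suppose now that $\chr\F\nmid|\tor(L)|$, so that $h$ is a basis of $H=H_*(L;\F)$. The map that $d_1$ induces on $H$ is
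\begin{equation}\label{eq:partial}
\partial=\sum_A\varphi(A)\,\partial_A .
\end{equation}
It has degree $N-1$, and $\partial^2=0$ by the second identity above. With the Novikov variable set to $1$, the pages $E^{0,\varphi}$ and $E^{1,\varphi}$ of Oh's spectral sequence are $(C,d_0)$ and $(H,\partial)$. Thus $L$ is $E^{1,\varphi}$-narrow exactly when $(H,\partial)$ is acyclic, and the torsions in (\ref{eq:main}) are
\[
\tau(E^{0,\varphi},\Crit f,h)=\tau(C,d_0),\qquad \tau(E^{1,\varphi},h)=\tau(H,\partial).
\]

\section{The torsion of $E^{1,\varphi}$-narrow Lagrangians}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1: The model.}
Replace $\Crit f$ by a Smith basis $\{x_i,y_i,z_j\}$ of the integral Morse complex, and take for $h$ the classes of the $z_j$. No torsion is affected. Identify $H$ with the span of the $z_j$ in $C$. Since $(H,\partial)$ is acyclic, it has a contraction $s_H$ of degree $1-N$: choose a graded complement of $\ker\partial$, let $s_H$ vanish on it, and let $s_H$ on $\ker\partial$ be the inverse of the restriction of $\partial$ to this complement. Define a differential $\delta$ on $C$, and a contraction $s$ of $\delta$, by
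\[
\begin{array}{lll}
\delta x_i=m_iy_i,\qquad & \delta y_i=0, & \delta|_H=\partial,\\[3pt]
sx_i=0, & sy_i=m_i^{-1}x_i,\qquad & s|_H=s_H .
\end{array}
\]
The complex $(C,\delta)$ is the direct sum of $(H,\partial)$ and of the two-term complexes $x_i\mapsto m_iy_i$. By (\ref{eq:smith}),
\[
\tau(C,\delta)=\frac{|\tor_{\ev}(L)|}{|\tor_{\odd}(L)|}\,\tau(H,\partial)=\tau(C,d_0)\,\tau(H,\partial).
\]

\noindent\textit{Step 2: The conjugation.}
The map $\nu=(d-\delta)s$ is given by
\[
\nu x_i=0,\qquad
\nu y_i=m_i^{-1}\sum_{l\geq1}d_lx_i,\qquad
\nu z_j=(d_1-\partial)sz_j+\sum_{l\geq2}d_l\,sz_j .
\]
The terms of the two sums have degrees greater than $|y_i|$ and $|z_j|$ respectively. The remaining term $(d_1-\partial)sz_j$ is a Morse boundary, by the definition of $\partial$, so it is a combination of $y$'s of degree $|z_j|$. Order the basis by increasing degree, with the $z$'s before the $y$'s in each degree. Then $\nu$ sends every basis vector into the span of later ones, hence is nilpotent.

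Lemma \ref{lem:conj} gives $\tau(C,d)=\tau(C,\delta)$, which is (\ref{eq:main}). By (\ref{eq:partial}), $\tau(H,\partial)$ does not depend on $\D$, so neither does $\tau(C,d)$.

\medskip
\noindent\textit{Step 3: The rational function.}
Choose a subset $S$ of $h$ such that $\partial S$ is a basis of the image of $\partial$. Expanding the two determinants in $[S,\partial S/h]$ along the vectors of $S$ gives
\begin{equation}\label{eq:minors}
\tau(E^{1,\varphi},h)=P_S(\varphi)/Q_S(\varphi).
\end{equation}
Here $P_S$ is the minor of the matrix $\big(\sum_A GW^A_{0,2}(h_j,h_k^*)\,\varphi(A)\big)_{k,j}$ with columns $S_{\odd}$ and rows $h_{\ev}\setminus S$, and $Q_S$ is the minor with the parities exchanged. The same formula holds for every representation at which both minors are nonzero, since $(S,\partial S)$ is then still a basis.
\end{proof}

\begin{remnonum}
For representations of the free part $\Z^b$ of $H_2(M,L)$, the minors are Laurent polynomials in variables $t_1,\dots,t_b$. Applying (\ref{eq:minors}) to the tautological representation in $\F(t_1,\dots,t_b)$ shows that all the quotients $P_S/Q_S$ that occur agree up to sign. So the torsion is given by a single rational function. Step 3, applied to $(C,d)$ and $\Crit f$, shows moreover that the torsion at any narrow representation of $\Z^b$ is a value of the torsion at the tautological one. Hence, once one representation of $\Z^b$ is $E^{1,\varphi}$-narrow, this function computes the torsion at all the narrow ones.
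\end{remnonum}

\section{Complements and examples}\label{sec:more}

\subsection{Invariance for all narrow Lagrangians}
Invariance was known in the setting of Theorem \ref{thm:main}, and for $3$-manifolds under restrictions on the characteristic \cite{Cha16}. We treat the general case by a mapping cone, as is done in the exact setting in \cite{AK16}.

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Let $(C,d)$ and $(C',d')$ be the complexes of $\D$ and $\D'$, and let $\Phi$ be as in (P2). Its cone is $K=C'\oplus C$, with the degrees of $C$ raised by one and with the differential
\[
D(a',a)=(d'a'+\Phi a,\,-da).
\]
We have $D=D_0+D_1+\cdots$, where $D_l$ has degree $lN-1$. The term $D_0$ is the differential of the cone of $\Phi_0$, so it is defined and acyclic over $\Z$. A Smith basis for it therefore has no $z_j$, and all $m_i$ equal $1$. Thus $\tau(K,D_0)=1$, and $sy_i=x_i$, $sx_i=0$ defines a contraction of $D_0$ of degree $1$. The map $(D-D_0)s$ strictly raises degrees, so $\tau(K,D)=1$ by Lemma \ref{lem:conj}.

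Now choose bases $(u,du)$ of $C$ and $(u',d'u')$ of $C'$. The vectors $(u',0)$, $(0,u)$ and their images $(d'u',0)$, $(\Phi u,-du)$ form a basis of $K$, whose matrix is block triangular. As the parities of $C$ are reversed in $K$, we get $1=\tau(K,D)=\tau(C',d')/\tau(C,d)$.
\end{proof}

\subsection{One disc count suffices}
Here we use one further known fact, due to Buhovsky \cite{Bu10}; see \cite{BC12} for signs. The map $\partial$ is a derivation of the intersection product:
\[
\partial(ab)=(\partial a)\,b+(-1)^{n-|a|}a\,\partial b .
\]
For $\sigma\in H_{n+1-N}(L;\Z)$ we have $\partial\sigma=r_\varphi[L]$, where $r_\varphi=\sum_AGW^A_{0,2}(\sigma,pt)\,\varphi(A)$. Multiplication by $\sigma$ was already used to split $\partial$ in \cite[\S5]{Cha15}, and the following formula is found for $n=3$ and $N=2$ in \cite{Cha16}.

\begin{mainthm}\label{thm:mono}
Suppose that $\chr\F\nmid|\tor(L)|$. Then $L$ is $E^{1,\varphi}$-narrow if and only if $r_\varphi\neq0$ for some $\sigma$. For any such $\sigma$, multiplication by $\sigma$ is an acyclic differential on $H$, and
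\[
\tau(E^{1,\varphi},h)=\tau(H,\sigma\,\cdot\,)\;r_\varphi^{-\chi(\sigma H)},
\]
where $\chi$ is the Euler characteristic. The first factor depends only on $\sigma$ and on the intersection ring.
\end{mainthm}

\begin{proof}
We have $\partial[L]=0$ for degree reasons. If $\partial$ is acyclic, $[L]$ is thus a boundary. As integral classes span $H$, some $\sigma$ has $r_\varphi\neq0$.

Conversely, fix such a $\sigma$. Its codimension $N-1$ is odd, so $2\sigma^2=0$ over $\Z$. Torsion classes vanish in $H$, so $\sigma^2=0$ there. The derivation rule reads
\[
\partial(\sigma a)+\sigma\,\partial a=r_\varphi\,a,
\]
which shows that both $\partial$ and multiplication by $\sigma$ are acyclic. Choose a basis of $H$ of the form $(u,\sigma u)$. Modulo $\sigma H$, which is spanned by $\sigma u$, we have $\partial(\sigma u)=r_\varphi u$. The vectors $u$ and $\sigma u$ have opposite parities, so
\[
\tau(H,\partial)=[\sigma u,\partial(\sigma u)/h]=[\sigma u,r_\varphi u/h]=r_\varphi^{-\chi(\sigma H)}\,[u,\sigma u/h].\qedhere
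\]
\end{proof}

\subsection{Products with an odd sphere}
Let $L=S^{2k+1}\times V$ with $N=2k+2$ and $\chr\F\nmid|\tor(L)|$. Suppose that $r_\varphi\neq0$ for $\sigma=pt\times[V]$. If $\beta$ is a basis of $H_*(V;\Z)$ modulo torsion, take $u=[S^{2k+1}]\times\beta$, so that $\sigma u=\pm\,pt\times\beta$. By the K\"unneth formula $(u,\sigma u)$ is an integral basis. Hence $\tau(H,\sigma\,\cdot\,)=1$ and $\chi(\sigma H)=\chi(V)$, and Theorems \ref{thm:main} and \ref{thm:mono} give
\[
\tau((L,\varphi),\D)=\frac{|\tor_{\ev}(L)|}{|\tor_{\odd}(L)|}\;r_\varphi^{-\chi(V)} .
\]
This is the second main theorem of \cite{Cha15}.

\begin{thebibliography}{Cha16}

\bibitem[AK16]{AK16}
M.~Abouzaid and T.~Kragh.
\newblock Simple homotopy equivalence of nearby Lagrangians.
\newblock arXiv:1603.05431, 2016.

\bibitem[AS14]{AS14}
C.~Arias Abad and F.~Sch\"atz.
\newblock Reidemeister torsion for flat superconnections.
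\newblock {\em J. Homotopy Relat. Struct.}, 9, 2014.

\bibitem[BC09]{BC09}
P.~Biran and O.~Cornea.
\newblock Rigidity and uniruling for Lagrangian submanifolds.
\newblock {\em Geom. Topol.}, 13(5):2881--2989, 2009.

\bibitem[BC12]{BC12}
P.~Biran and O.~Cornea.
\newblock Lagrangian topology and enumerative geometry.
\newblock {\em Geom. Topol.}, 16(2):963--1052, 2012.

\bibitem[Buh10]{Bu10}
L.~Buhovsky.
\newblock The Maslov class of Lagrangian tori and quantum products in Floer cohomology.
\newblock {\em J. Topol. Anal.}, 2(1):57--75, 2010.

\bibitem[Cha15]{Cha15}
F.~Charette.
\newblock Quantum Reidemeister torsion, open Gromov--Witten invariants and a spectral sequence of Oh.
\newblock arXiv:1503.00460, 2015.

\bibitem[Cha16]{Cha16}
F.~Charette.
\newblock On the cohomology ring of narrow Lagrangian 3-manifolds, quantum Reidemeister torsion, and the Landau--Ginzburg superpotential.
\newblock arXiv:1603.05586, 2016.

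\bibitem[CL19]{CL19}
J.~Chuang and A.~Lazarev.
\newblock On the perturbation algebra.
\newblock {\em J. Algebra}, 519, 2019.

\bibitem[Coa08]{Co08}
I.~Coand\u{a}.
\newblock The Horrocks correspondence for coherent sheaves on projective spaces.
\newblock arXiv:0811.3854, 2008.

\bibitem[Cra04]{Cr04}
M.~Crainic.
\newblock On the perturbation lemma, and deformations.
\newblock arXiv:math/0403266, 2004.

\bibitem[Fre92]{Fr92}
D.~S. Freed.
\newblock Reidemeister torsion, spectral sequences, and Brieskorn spheres.
\newblock {\em J. Reine Angew. Math.}, 429:75--89, 1992.

\bibitem[Mic26]{Mi26}
R.~Mickler.
\newblock A Cheeger--M\"uller theorem for flat superconnections.
\newblock arXiv:2611.11773, 2026.

\bibitem[Mil66]{Mil66}
J.~Milnor.
\newblock Whitehead torsion.
\newblock {\em Bull. Amer. Math. Soc.}, 72:358--426, 1966.

\bibitem[Oh96]{Oh96}
Y.-G. Oh.
\newblock Floer cohomology, spectral sequences, and the Maslov class of Lagrangian embeddings.
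\newblock {\em Internat. Math. Res. Notices}, 1996(7):305--346, 1996.

\end{thebibliography}

\end{document}
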